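\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\form}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\End}{End}
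\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Fourier coefficients and global Arthur parameters]{Ranks of Fourier coefficients and simple factors in global Arthur parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C.~Wu's bound on the integer $b$ in a $(\chi,b)$-factor of the global Arthur parameter of a cuspidal automorphic representation. The proof covers unitary and orthogonal groups of any Witt index, as well as symplectic and metaplectic groups. It estimates the rank of one Fourier coefficient from below and from above, and uses no $L$-functions, Eisenstein series or theta lifts.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a number field $F$ with adele ring $\AA$, and consider an irreducible cuspidal automorphic representation $\pi$ of a classical or metaplectic group over $F$. Its global $A$-parameter \cite{Art13} is a formal sum $\boxplus_i(\tau_i,b_i)$, in which the $\tau_i$ are cuspidal representations of general linear groups and the $b_i$ are positive integers. A basic question in Jiang's $(\tau,b)$-theory \cite{Jia14} is which factors are compatible with the cuspidality of $\pi$. For factors $(\chi,b)$ with $\chi$ a character, Wu proved the following bound \cite[Theorem~5.1, Corollary~5.3]{Wu22b}. We state it here for the group $\Sp(X)$ of a symplectic space $X$. The statement for all the groups is in Section~\ref{sec:application}.

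\begin{thm}[Corollary~\ref{cor:packet}]
If an elliptic global $A$-parameter of $\Sp(X)$ contains a factor $(\chi,b)$ with
\[
b>\half\dim X+1,
\]
then no member of its global $A$-packet is cuspidal.
\end{thm}

The purpose of this article is to prove this bound directly, in the full generality of \cite{Wu22b}. The separate results of \cite[Section~6]{Wu22b} on generic packets are not considered here.

The proof in \cite{Wu22b} passes from the factor $(\chi,b)$ to a pole of a partial $L$-function, and from there to a pole of an Eisenstein series on a larger group. The location of that pole is controlled, one family of groups at a time, by \cite{Moe97,GJS09,JW16,JW18,Wu22a}. These works rest on the poles of Siegel Eisenstein series, the regularised Siegel--Weil formula and the theory of first occurrence for theta lifts. For symplectic groups this circle of ideas goes back to Kudla and Rallis \cite{KR94}.

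A second approach grows out of Howe's theory of rank \cite{How81}. J.-S.~Li \cite{Li92} showed that cusp forms are non-singular. Jiang and Liu \cite{JL16} excluded cuspidal members from $A$-packets of symplectic groups by playing lower bounds of this kind against upper bounds for wave front sets, which they obtain at one unramified place. In \cite{JL21} they established the conjectured upper bound for unitary groups and for quasi-split symplectic and orthogonal groups. That proof uses the classification of the unramified unitary dual and Okada's computation of wave front sets of spherical representations. Two cases of Wu's theorem need more than \cite{Li92} and \cite{JL21} provide. Metaplectic groups are not treated in \cite{JL21}, and for orthogonal groups of odd Witt index the rank supplied by non-singularity is one too small.

We follow the strategy of Howe, Li and Jiang--Liu. Our contribution is to replace wave front sets by a single integer, for which both bounds have short proofs that are uniform in the group. A Fourier coefficient along a unipotent subgroup $N$ is described by a matrix $T$ in the Lie algebra of the group, which is determined only modulo the annihilator of the Lie algebra of $N$. We call the least rank of such a matrix, over a suitable completion $F_v$, the rank $\rk_v(N,T)$ of the coefficient. For $\Sp(X)$ we find a non-zero coefficient with
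\[
\half\dim X\ \le\ \rk_v(N,T)\ \le\ \dim X+1-b .
\]
The first inequality comes from Fourier expansion on compact abelian groups and one block determinant. The second holds for every non-zero coefficient, because $\pi_v$ is a subquotient of a representation induced from a character of a parabolic subgroup whose nilradical consists of matrices of rank at most $\dim X+1-b$.

The representation theory that we quote consists of the Satake parametrisation, two general facts from \cite{BZ76} and, for the metaplectic group, the Schr\"odinger model of the Weil representation. In particular we use neither Li's theorem nor any result on nilpotent orbits or unitary duals.

The article is organised as follows. Section~\ref{sec:notation} fixes notation and defines the rank. In Section~\ref{sec:parameters} we read off from a $(\chi,b)$-factor the shape of one unramified component. The lower bound is proved in Section~\ref{sec:global} and the upper bound in Section~\ref{sec:local}. They are combined in Section~\ref{sec:application}.

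\section{Notation}\label{sec:notation}

Let $E/F$ be a field extension of degree $1$ or $2$, with Galois group generated by $\varrho$, and let $\epsilon=\pm1$. Let $X$ be an $E$-vector space of dimension $d$ with a non-degenerate form $\form{\ }{\ }$ which is $E$-linear in the first variable and satisfies $\form{y}{x}=-\epsilon\form{x}{y}^{\varrho}$. Write $r_X$ for its Witt index, $G$ for its isometry group, acting on the left, and $G^\circ$ for the identity component of $G$. We denote by $\bG$ either $G$ itself, which is $\rU(X)$, $\rO(X)$ or $\Sp(X)$, or the metaplectic double cover $\Mp(X)$ of $G=\Sp(X)$. Put $\bG^\circ=\SO(X)$ in the orthogonal case and $\bG^\circ=\bG$ in the other cases, and set
\[
d^*=\begin{cases}
d, &\text{if $\bG=\rU(X)$};\\
d-1, &\text{if $\bG=\rO(X)$};\\
d+1, &\text{if $\bG=\Sp(X)$ or $\Mp(X)$}.
\end{cases}
\]
Representations of $\Mp(X)$ are assumed to be genuine. Unipotent subgroups are lifted to $\Mp(X)$ by their canonical splittings, which are compatible with inclusion, with conjugation and with the splitting over $G(F)$ \cite[Appendix~I]{MW95}. Fix a non-trivial character $\psi$ of $F\backslash\AA$.

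Let $\fg\subset\End_E(X)$ be the Lie algebra of $G$. The trace form $\tr(AB)$, with the trace taken over $E$, is $F$-valued and non-degenerate on $\fg$. We use $\perp$ for orthogonal complements both in $X$ and in $\fg$.

Let $v$ be a finite place of $F$ together with an $F$-embedding $E\subset F_v$. Put $X_v=X\otimes_EF_v$ and $\fg_v=\fg\otimes_FF_v\subset\End(X_v)$. In the unitary case, $G(F_v)=\GL(X_v)$ and $\fg_v=\End(X_v)$.

A \emph{Fourier datum} is a pair $(N,T)$, where $N$ is a unipotent $F$-subgroup of $G$ with Lie algebra $\fn$ and $T\in[\fn,\fn]^\perp$. It defines a character $\psi_T(\exp A)=\psi(\tr(TA))$ of $N(\AA)$ which is trivial on $N(F)$. For an automorphic form $f$ on $\bG(\AA)$, put
\[
f_{N,T}(g)=\int_{N(F)\backslash N(\AA)}f(ug)\psi_T(u)^{-1}\,du ,
\]
where the measure has total mass $1$. With $\fn_v=\fn\otimes_FF_v$, we define
\[
\rk_v(N,T)=\min\{\rank T'\mid T'\in T+\fn_v^\perp\},
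\]
where $T'\in\fg_v$ is viewed as an endomorphism of $X_v$.

\section{Global Arthur Parameters}\label{sec:parameters}

We use elliptic global $A$-parameters as defined in \cite[Section~2]{Wu22b}, and recall only what is needed. The dual group $\check\bG$ is $\GL_d(\CC)$ for $\rU(X)$, $\SO_{d+1}(\CC)$ for $\Sp(X)$ and $\Sp_d(\CC)$ for $\Mp(X)$. For $\rO(X)$ it is $\Sp_{d-1}(\CC)$ if $d$ is odd and $\SO_d(\CC)$ if $d$ is even.

In an elliptic parameter $\phi=\boxplus_i(\tau_i,b_i)$ the factors are pairwise distinct, each $\tau_i$ is a conjugate self-dual cuspidal representation of $\GL_{n_i}(\AA_E)$, and $\sum_i n_ib_i$ is the degree of the standard representation of $\check\bG$. If $E=F$ and $(\chi,b)$ is a factor with $\chi$ a character, then $\chi^2=1$. Moreover $b$ is then odd if $\check\bG$ is orthogonal and even if $\check\bG$ is symplectic.

Let $q$ be the order of the residue field of $F_v$, and put
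\[
[b]=\{q^{(b-1)/2},q^{(b-3)/2},\ldots,q^{-(b-1)/2}\}.
\]
If $\pi$ has parameter $\phi$, then by definition the following holds for almost all $v$ at which $G^\circ$ splits. The restriction of $\pi_v$ to $\bG^\circ(F_v)$ is a finite direct sum of irreducible unramified representations, and the Satake parameter in $\check\bG$ of each of them has as its multiset of eigenvalues
\begin{equation}\label{eq:satake}
\bigcup_i\ \bigcup_z\ z\cdot[b_i].
\end{equation}
Here $z$ runs over the Satake eigenvalues of $\tau_i$ at the place given by $E\subset F_v$. For $\Mp(X)$, Satake parameters are taken relative to $\psi_v$, so that principal series are formed with the genuine character $\chi_{\psi_v}$ defined by the Weil index \cite{GI18}.

Now assume that $\pi$ has parameter $\phi$ and that $\phi$ has a $(\chi,b)$-factor. Infinitely many places of $F$ split completely in any given finite extension. So we can fix a finite place $v$ of odd residue characteristic such that
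\begin{itemize}
\item $E\subset F_v$, the group $G^\circ$ splits over $F_v$, and $\chi_v=1$ if $E=F$;
\item all the data, including $\psi$, are unramified at $v$, and \eqref{eq:satake} holds;
\item $-1$ and $2$ are squares in $F_v$.
\end{itemize}
The last condition only serves to make the usual normalisations of $\chi_{\psi_v}$ and of the Weil representation $\omega$ attached to $\psi_v$ agree. Put
\[
b'=\begin{cases}
b, &\text{if $\bG=\rU(X)$ or $\Mp(X)$};\\
b+1, &\text{if $\bG=\rO(X)$};\\
b-1, &\text{if $\bG=\Sp(X)$}.
\end{cases}
\]

\begin{prop}\label{prop:unramified}
Each irreducible summand of $\pi_v|_{\bG^\circ(F_v)}$ is a subquotient of a representation $\Ind_Q\sigma$, where $Q$ is a parabolic subgroup of $G^\circ(F_v)$ and $\sigma$ is a representation of its preimage in $\bG^\circ(F_v)$, with the following properties.
\begin{enumerate}
\item There are $Q$-stable subspaces $W'\subset W$ of $X_v$ such that $\dim W/W'=b'$ and the unipotent radical of $Q$ acts trivially on $W/W'$.
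\item If $\bG\ne\Mp(X)$, then unipotent subgroups of $Q$ act trivially in $\sigma$. If $\bG=\Mp(X)$, then $W'=W^\perp$ and they act through the Weil representation $\omega$ of $\Mp(W/W')$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the Satake parameter of an irreducible unramified representation comes from that of an irreducible unramified representation of a Levi subgroup. Then the former representation is a subquotient of the normalised induction of the latter, by induction in stages and the Iwasawa decomposition. It therefore suffices to match Satake parameters.

In the unitary case, \eqref{eq:satake} contains the parameter of the character $\chi_v\circ\det$ of $\GL_b(F_v)$. We take $Q$ with Levi subgroup $\GL_b\times\GL_1^{d-b}$, and $\sigma$ an unramified character.

Let $E=F$, and remove $[b]$ from \eqref{eq:satake}. What remains is stable under inversion and has product $1$, so it contains $-1$ an even number of times. By the parity of $b$, it consists of $k=(d-b')/2$ pairs $z_j,z_j^{-1}$, together with one further $1$ in the even orthogonal case. Let $W'$ be a totally isotropic subspace of dimension $k$, let $W=W'^\perp$, and let $Q$ be the stabiliser of a complete flag in $W'$. Its Levi subgroup is $\GL_1^k\times G'$, where $G'$ is the connected isometry group of $W/W'$. On $\GL_1^k$ we take the unramified character given by the $z_j$, twisted by $\chi_{\psi_v}$ in the metaplectic case.

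If $\bG\neq\Mp(X)$, we take the trivial representation of $G'$. Its Satake eigenvalues are $[b]$ for $G'=\Sp_{b-1}$. For the split group $G'=\SO_{b+1}$ they are $[b]$ if $b$ is even and $[b]\cup\{1\}$ if $b$ is odd.

If $\bG=\Mp(X)$, we take the representation $\omega$ of the cover of $G'=\Sp_b$. Its even part is unramified with Satake eigenvalues $[b]$. Indeed, evaluation at $0$ in the Schr\"odinger model transforms under the Siegel parabolic subgroup by $\chi_{\psi_v}|\det|^{1/2}$. So the even part embeds in the principal series with exponents $\half-\frac b2,\ldots,-\half$.

In every case we obtain the eigenvalues \eqref{eq:satake}, and they determine a unique semisimple class in $\check\bG$. For $\SO_d(\CC)$ with $d$ even, this is because $1$ is among them.
\end{proof}

\section{Fourier coefficients of cusp forms}\label{sec:global}

In this section we produce a non-zero Fourier coefficient of rank at least $r_X$. We use only the following two operations on Fourier coefficients.

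\begin{lem}\label{lem:fourier}
Let $(N,T)$ be a Fourier datum, and let $D$ be an $F$-subgroup of $N$ with Lie algebra $\fd$.
\begin{enumerate}
\item If $f_{N,T}\ne0$, then $f_{D,T}\ne0$.
\item If $[\fn,\fn]\subset\fd$ and $f_{D,T}\ne0$, then $f_{N,T'}\ne0$ for some $T'\in T+\fd^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
As $N$ is unipotent, there is a chain of $F$-subgroups from $D$ to $N$, each normal in the next. Integrating in stages gives (1). In (2), $u\mapsto f_{D,T}(ug)\psi_T(u)^{-1}$ is a continuous function on the compact abelian group $N(F)D(\AA)\backslash N(\AA)$. Its Fourier coefficients are the numbers $f_{N,T'}(g)$ with $T'\in T+\fd^\perp$.
\end{proof}

For $T\in\fg$ and $x,y\in X$, put $T(x,y)=\form{Tx}{y}$. This is a sesquilinear form with $T(y,x)=\epsilon T(x,y)^\varrho$. Define $A_{x,y}\in\fg$ by
\[
A_{x,y}z=\form{z}{y}x+\epsilon\form{z}{x}y .
\]
For $T,B\in\fg$ we have
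\begin{equation}\label{eq:identities}
\tr(TA_{x,y})=T(x,y)+T(x,y)^\varrho,\qquad [B,A_{x,y}]=A_{Bx,y}+A_{x,By}.
\end{equation}
Given $E$-subspaces $L,M$ of $X$, let $\fa(L,M)=\fa(M,L)$ be the $F$-span of the $A_{x,y}$ with $x\in L$ and $y\in M$. The first identity shows that
\begin{equation}\label{eq:perp}
T\in\fa(L,M)^\perp\iff T(L,M)=0 .
\end{equation}
Extending $\form{\cdot}{y}$ linearly to $X_v$, we define $T'(x,y)\in F_v$ also for $T'\in\fg_v$. Any matrix $(T'(x_i,x_j))$ has rank at most $\rank T'$. By \eqref{eq:perp} and linearity,
\begin{equation}\label{eq:entries}
\text{if $\fa(L,M)\subset\fn$, then every $T'\in T+\fn_v^\perp$ agrees with $T$ on $L\times M$.}
\end{equation}

If $L$ is totally isotropic, then $\fa(L,L)$ is the Lie algebra of an abelian unipotent group $Z_L$. If $e\ne0$ is isotropic, then $\fa(Ee,e^\perp)$ is the Lie algebra of the unipotent radical $U_e$ of the stabiliser of $Ee$ in $G^\circ$. This stabiliser is a proper parabolic subgroup unless $X$ is the split binary quadratic space.

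\begin{prop}\label{prop:lower}
Assume that $X$ is not the split binary quadratic space. For every non-zero cusp form $f$ on $\bG(\AA)$ there is a Fourier datum $(N,T)$ with $f_{N,T}\ne0$ and $\rk_v(N,T)\ge r_X$.
\end{prop}

\begin{proof}
Consider the pairs $(L,T)$ such that $L$ is totally isotropic of dimension $r_X$ and $f_{Z_L,T}\ne0$. They exist by Fourier expansion along $Z_L$. Choose one for which the rank $m$ of the form $T$ on $L$ is as large as possible. If $m=r_X$, then $(Z_L,T)$ has the required property by \eqref{eq:entries}. So assume that the radical $R\subset L$ of this form contains a vector $e\ne0$.

Put $N=Z_LU_e$, so that $\fn=\fa(L,L)+\fa(Ee,e^\perp)$. Every element of $\fn$ kills $e$ and maps $e^\perp$ into $L$. Hence $[\fn,\fn]\subset\fa(Ee,L)$ by \eqref{eq:identities}. This space lies in $\fa(L,L)$, and it is orthogonal to $T$ because $e\in R$. By Lemma~\ref{lem:fourier}(2) we may change $T$, without changing it on $L\times L$, so that $f_{N,T}\ne0$. Then $f_{U_e,T}\ne0$ by Lemma~\ref{lem:fourier}(1). Since $f$ is cuspidal, $\psi_T$ is non-trivial on $U_e(\AA)$. In other words,
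\[
\alpha:=T(e,x)\ne0\quad\text{for some $x\in e^\perp$}.
\]
Take any such $x$ and any complement $M$ of $R$ in $L$. The matrix of the form $T$ on $e$, $x$ and a basis of $M$ has the shape
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
0&\alpha&0\\
\epsilon\alpha^\varrho&*&*\\
0&*&T_M
\end{pmatrix},
\end{equation}
where $T_M$ is invertible of size $m$. Its determinant is $-\epsilon\alpha\alpha^\varrho\det T_M\ne0$, whatever the starred entries are. By \eqref{eq:entries}, the other entries are the same for all $T'\in T+\fn_v^\perp$. Therefore
\[
\rk_v(N,T)\ge m+2 .
\]

To finish, we show that $R=Ee$, so that $m=r_X-1$. Suppose that $e'\in R$ is not in $Ee$. The equations $T(e,x)=0$ and $\form{e'}{x}=0$ define two proper subspaces of $e^\perp$. So we can choose the vector $x$ above with $\form{e'}{x}=1$. Replacing $x$ by $x-\half\form{x}{x}e'$ preserves these conditions and makes $x$ isotropic. Then
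\[
L'=(L\cap x^\perp)\oplus Ex
\]
is totally isotropic of dimension $r_X$. Since $L=(L\cap x^\perp)\oplus Ee'$ and $e'\in R$, we can choose $M$ inside $L\cap x^\perp$. Thus $L'$ contains $e$, $x$ and $M$.

Let $D=N\cap Z_{L'}$. By the two parts of Lemma~\ref{lem:fourier}, we have $f_{D,T}\ne0$, and then $f_{Z_{L'},T'}\ne0$ for some $T'\in T+\fd^\perp$. Now $\fd$ contains $\fa(M,M)$ and $\fa(Ee,L')$. So by \eqref{eq:perp} the matrix of $T'$ on $e$, $x$ and a basis of $M$ again has the shape \eqref{eq:matrix}. The form $T'$ thus has rank at least $m+2$ on $L'$, which contradicts the maximality of $m$.
\end{proof}

\begin{rmk}
Except when $G$ is orthogonal and $r_X$ is odd, the statement of Proposition~\ref{prop:lower} also follows from Li's theorem \cite{Li92}. In that remaining case every alternating form on $L$ is degenerate, and it is the larger group $Z_LU_e$ that supplies the missing rank. Finer restrictions on the Fourier coefficients of cusp forms, proved by root exchange and deformation of Whittaker pairs, can be found in \cite{GGS21}.
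\end{rmk}

\section{Functionals on induced representations}\label{sec:local}

In this section we work over $F_v$ and identify algebraic groups with their groups of $F_v$-points. Let $H$ be a unipotent group and $\eta$ a smooth character of $H$. An \emph{$(H,\eta)$-functional} on a smooth representation is a non-zero linear form $\ell$ with $\ell(h\xi)=\eta(h)\ell(\xi)$ for all $h\in H$ and all vectors $\xi$. We need two general facts from \cite{BZ76}.
\begin{enumerate}
\item[(A)] The functor of $(H,\eta)$-coinvariants is exact \cite[2.35]{BZ76}. Hence a smooth representation has an $(H,\eta)$-functional as soon as one of its subquotients does.
\item[(B)] Let $H$ act algebraically on a variety, and consider an $H$-equivariant sheaf of complex vector spaces on its $F_v$-points whose compactly supported sections form a smooth representation. If this representation has an $(H,\eta)$-functional, then the stalk at some point $z$ has an $(H_z,\eta)$-functional, where $H_z$ is the stabiliser of $z$.
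\end{enumerate}
Statement (B) is the localisation principle \cite[6.9, 6.15]{BZ76} combined with Frobenius reciprocity \cite[2.29]{BZ76}. No modulus character appears, since unipotent groups are unimodular.

The following lemma is needed only for the metaplectic group.

\begin{lem}\label{lem:weil}
Let $H$ be a unipotent group with Lie algebra $\fh$, acting algebraically by isometries on a symplectic space $S$. Let $\eta(\exp A)=\psi_v(\lambda(A))$ be a character of $H$, where $\lambda$ is a linear form on $\fh$. If the Weil representation $\omega$ of $\Mp(S)$ has an $(H,\eta)$-functional, then there is $w\in S$ such that $\lambda(A)=\form{Aw}{w}$ for all $A\in\fh$.
\end{lem}

\begin{proof}
Since $H$ is unipotent, it stabilises a Lagrangian subspace $\Lambda$. The corresponding Schr\"odinger model \cite[Chapter~2]{MVW87} consists of the locally constant functions $\Phi$ on $S$, compactly supported modulo $\Lambda$, such that
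\[
\Phi(z+l)=\psi_v(\form{z}{l})\Phi(z)\qquad(z\in S,\ l\in\Lambda).
\]
The group $H$ acts by $(h\Phi)(z)=\Phi(h^{-1}z)$. These functions are the compactly supported sections of an equivariant line bundle on $S/\Lambda$. Let $z+\Lambda$ be a point given by (B).

If $A\in\fh$ and $Az\in\Lambda$, then $h=\exp A$ fixes this point and acts on the stalk by
\[
\psi_v(\form{z}{h^{-1}z-z})=\psi_v(\form{Az}{z}).
\]
Here we used that $\form{z}{A^jz}=-\form{Az}{A^{j-1}z}=0$ for $j\ge2$. So the linear form $\lambda(A)-\form{Az}{z}$ vanishes on the kernel of the map $\fh\to S/\Lambda$, $A\mapsto Az$. As $\Lambda$ is dual to $S/\Lambda$, this form equals $2\form{Az}{l}$ for some $l\in\Lambda$. Since $\form{Al}{z}=\form{Az}{l}$ and $\form{Al}{l}=0$, the vector $w=z+l$ has the required property.
\end{proof}

\begin{prop}\label{prop:upper}
Let $Q$ and $\sigma$ be as in Proposition~\ref{prop:unramified}, and let $(N,T)$ be a Fourier datum. If $\Ind_Q\sigma$ has an $(N(F_v),\psi_T)$-functional, then
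\[
\rk_v(N,T)\le d^*-b .
\]
\end{prop}

\begin{proof}
Apply (B) to the flag variety $Q\backslash G^\circ(F_v)$. After replacing $(Q,\sigma,W',W)$ by a conjugate, we find that $\sigma$ has an $(H,\psi_T)$-functional for $H=N(F_v)\cap Q$. The Lie algebra of $H$ is $\fh=\fn_v\cap\fq$, where $\fq$ is that of $Q$.

If $\bG\ne\Mp(X)$, then $H$ acts trivially in $\sigma$, so $T\in\fh^\perp$. In this case put $T_0=0$. If $\bG=\Mp(X)$, then Lemma~\ref{lem:weil} for $S=W/W'$ gives $w\in W$ with $\tr(TA)=\form{Aw}{w}$ for all $A\in\fh$. In this case put $T_0=\half A_{w,w}$. It has rank at most $1$, and $\tr(T_0A)=\form{Aw}{w}$ by \eqref{eq:identities}. In both cases
\[
T-T_0\in(\fn_v\cap\fq)^\perp=\fn_v^\perp+\fq^\perp .
\]
Thus $T+\fn_v^\perp$ contains $T_0+B$ for some $B\in\fq^\perp$. Now $\fq^\perp$ is the Lie algebra of the unipotent radical of $Q$. Hence $BW\subset W'$, and
\[
\rank B\le\dim W'+\dim X_v/W=d-b'.
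\]
Finally, $d-b'+\rank T_0\le d^*-b$ in each of the four cases.
\end{proof}

\begin{rmk}
Passing from an equivariant functional to a condition on a stabiliser is the classical method of Bruhat. Its formulation through annihilators in the Lie algebra, that is, through the moment map, is used by Gourevitch and Sayag in the proof of \cite[Theorem~A]{GS20}.
\end{rmk}

\section{Application to Global Arthur Packets}\label{sec:application}

We now compare the two bounds and recover \cite[Theorem~5.1]{Wu22b}.

\begin{thm}\label{thm:main}
Suppose that the global $A$-parameter $\phi$ of an irreducible cuspidal automorphic representation $\pi$ of $\bG(\AA)$ has a $(\chi,b)$-factor, where $\chi$ is a conjugate self-dual automorphic character of $\AA_E^\times$. Then
\[
b\le d^*-r_X=\begin{cases}
\dim X-r_X, &\text{if $\bG=\rU(X)$};\\
\dim X-r_X-1, &\text{if $\bG=\rO(X)$};\\
\half\dim X+1, &\text{if $\bG=\Sp(X)$ or $\Mp(X)$}.
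\end{cases}
\]
\end{thm}

\begin{proof}
First we note that $X$ is not the split binary quadratic space. Otherwise $\phi=(\chi,1)\boxplus(\chi',1)$ with $\chi\ne\chi'$ and $\chi^2=1$. But almost all Satake parameters of $\pi$ would lie in $\SO_2(\CC)$, which forces $\chi\chi'=1$.

Choose $v$ as in Section~\ref{sec:parameters}. By Proposition~\ref{prop:lower} there are a Fourier datum $(N,T)$ with $\rk_v(N,T)\ge r_X$, a form $f\in\pi$ and an element $g\in\bG(\AA)$ such that $f_{N,T}(g)\ne0$. After translating $f$ by an element of $\bG(F_v)$, we may assume that $g$ is trivial at $v$, so that it commutes with $N(F_v)$. Then $f'\mapsto f'_{N,T}(g)$ is an $(N(F_v),\psi_T)$-functional on $\pi$.

As a representation of $\bG(F_v)$, the space $\pi$ is a direct sum of copies of $\pi_v$. Hence some irreducible summand of $\pi_v|_{\bG^\circ(F_v)}$ has such a functional. By Proposition~\ref{prop:unramified} and (A), so does $\Ind_Q\sigma$. Proposition~\ref{prop:upper} now gives
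\[
r_X\le\rk_v(N,T)\le d^*-b. \qedhere
\]
\end{proof}

\begin{rmk}
Apart from excluding the split binary quadratic space, the parameter $\phi$ was used only at the single place $v$. Cuspidality was used only through the vanishing of the constant terms along the groups $U_e$.
\end{rmk}

In terms of packets, the theorem reads as follows.

\begin{cor}\label{cor:packet}
If an elliptic global $A$-parameter of $\bG$ contains a factor $(\chi,b)$ with $b>d^*-r_X$, then no member of its global $A$-packet is cuspidal.
\end{cor}

\end{document}
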